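\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=violet,urlcolor=teal]{hyperref}
\usepackage{xcolor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
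\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Quantum trajectory of the one-atom maser: a short proof]{Purification and invariant measure for the one-atom maser: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measuring the atoms that cross a maser cavity turns the state of the field into a Markov chain on an infinite dimensional set of density operators. Benoist, Bruneau and Pellegrini proved that, without resonances and at positive temperature, this chain approaches the Fock states and converges in the Wasserstein metric to its unique invariant measure. We give a short and elementary proof of both results. It rests on an explicit formula: the initial photon number is minus the lowest value ever taken by the net number of photons left in the cavity by the atoms. Purification then follows from L\'evy's zero-one law, and convergence in law from the ergodic theorem for countable Markov chains. Bruneau's mixing theorem for the averaged dynamics, an input of the original proof, becomes a corollary.
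\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quantum system interacts with a sequence of probes and each probe is measured, the state of the system has to be updated after every outcome. The resulting Markov chain is known as a quantum trajectory. A standard example is the one-atom maser \cite{HR06}, in which two-level atoms cross a cavity one after the other and exchange photons with a single mode of the field.

In finite dimension, Maassen and K\"ummerer \cite{MK06} showed that a trajectory approaches the pure states unless it meets a so-called dark subspace; see \cite{BAGG26} for a recent proof by a Lyapunov function. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} combined purification with ergodicity of the averaged dynamics to obtain uniqueness of the invariant measure. In infinite dimension, Girotti and Vitale \cite{GV26} showed that purification may fail without any dark subspace, and that failure requires a sequence of asymptotically dark ones. Their criterion does not settle the case of the maser, where two neighbouring Fock states of large photon number are almost indistinguishable in any fixed number of steps.

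The averaged dynamics of the maser was studied by Bruneau and Pillet \cite{BP09}. Bruneau \cite{Bru14} then proved that it is mixing, by a spectral analysis which uses Schrader's Perron--Frobenius theorem and the Katznelson--Tzafriri theorem. The trajectory itself was treated by Benoist, Bruneau and Pellegrini \cite{BBP25}. They proved purification, uniqueness of the invariant measure and convergence in the Wasserstein metric, and theirs is the only proof of these results that we know of. It takes the limit of a martingale with values in the trace class operators, identifies this limit by a Bayesian computation along return times, and reaches arbitrary initial states through a polar decomposition and an approximation argument. The convergence in law requires in addition an extension theorem for operator valued measures and the mixing theorem of \cite{Bru14}.

In this paper we prove the same two theorems with none of these tools. Let $s_t$ be the number of photons emitted minus the number absorbed by the first $t$ atoms. If the cavity starts with $n$ photons, then $n+s_t$ is a recurrent birth and death chain. It never goes below $0$ and it does reach $0$, so
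\begin{equation}\label{eq:idea}
n=-\inf_{t\geq0}s_t .
\end{equation}
The initial photon number can thus be read from the outcomes. For an arbitrary initial state, the diagonal entries of the state at time $t$ turn out to be the conditional probabilities of the values of \eqref{eq:idea} given the first $t$ outcomes. By L\'evy's zero-one law the entry attached to the true value tends to $1$, and a state with a diagonal entry close to $1$ is close to a Fock state. The trajectory therefore follows the birth and death chain, and inherits its convergence to equilibrium. No estimate on off-diagonal entries is needed along the way.

Several ingredients are not new. The birth and death chain, the process $s_t$ and the decomposition \eqref{eq:mixture} appear in \cite{BBP25}, where the impossibility of absorbing a photon from the vacuum is also used, to show that distinct Fock states give distinct laws. Comparing the trajectory with a function of the outcomes is the strategy of \cite{BFPP19,BBP25}. Writing the law of the outcomes as a mixture of mutually singular measures, and collapse as Bayesian learning, is familiar from non-demolition measurements \cite{BB11,BBB13}, and the underlying argument is Doob's proof of posterior consistency \cite{Doo49}. Inference of the initial photon number from finitely many detections is discussed in \cite{JBP02}. What we add is formula \eqref{eq:idea}, and the observation that together with a single diagonal entry it gives the whole result.

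The paper is arranged as follows. Section~\ref{sec:model} presents the model and the two theorems. Purification is proved in Section~\ref{sec:purification} and the theorem on the invariant measure in Section~\ref{sec:invariant}. Section~\ref{sec:further}, on which these proofs do not depend, contains some by-products. We do not discuss the partial results of \cite{BBP25} on resonant systems. References to statements of \cite{BBP25} follow the arXiv version.

\section{Description of the model and main results}\label{sec:model}

\subsection{The one-atom maser model}

The Hilbert space of the field is $\ell^2(\N)$, $\N=\{0,1,\dots\}$, with Fock basis $(|k\ket)_{k\in\N}$, annihilation operator $a|k\ket=\sqrt k\,|k-1\ket$ and number operator $N=a^*a$. We set $|k\ket=0$ for $k<0$. The set $\cJ_1$ of states, i.e. of positive operators of trace one, carries the trace norm $\|\cdot\|_1$ and its Borel $\sigma$-algebra. We write $e_k=|k\ket\bra k|$ and $\rho_{nn}=\bra n|\rho|n\ket$.

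The parameters are the Bohr frequency $\eps>0$ of the atoms, their inverse temperature $\beta$, the interaction time $\tau>0$, the coupling $\xi>0$ and the detuning $\eta\geq0$. An incoming atom is in its ground state $-$ or its excited state $+$ with probabilities
\[
p_-=\frac1{1+\e^{-\beta\eps}},\qquad p_+=\frac{\e^{-\beta\eps}}{1+\e^{-\beta\eps}} .
\]
Its level is measured before and after the crossing, which gives an outcome $y\in\cR=\{-,+\}^2$. For the Jaynes--Cummings interaction the corresponding Kraus operators are \cite{BP09,BBP25}
\begin{align*}
V_{--}&=p_-^{1/2}\,\e^{-i\tau\eps N}C(N), & V_{-+}&=p_-^{1/2}\,\e^{-i\tau\eps N}S(N+1)\,a,\\
V_{+-}&=p_+^{1/2}\,\e^{-i\tau\eps N}S(N)\,a^*, & V_{++}&=p_+^{1/2}\,\e^{-i\tau\eps N}C(N+1)^*,
\end{align*}
where, with $r_k=\sqrt{\xi k+\eta}$ and $\sin(\pi r)/r$ extended by continuity at $r=0$,
\[
C(k)=\cos(\pi r_k)+i\eta^{1/2}\,\frac{\sin(\pi r_k)}{r_k},\qquad S(k)=\xi^{1/2}\,\frac{\sin(\pi r_k)}{r_k}.
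\]
Put $\alpha_k=kS(k)^2=1-|C(k)|^2\in[0,1]$, so that $\alpha_0=0$. All we shall use about the $V_y$ is that they are weighted shifts,
\begin{equation}\label{eq:shift}
V_y|k\ket=v_y(k)\,|k+\delta(y)\ket ,
\end{equation}
with steps and weights given by
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
y & -- & -+ & +- & ++\\ \hline
\delta(y) & 0 & -1 & 1 & 0\\
|v_y(k)|^2 & p_-(1-\alpha_k) & p_-\alpha_k & p_+\alpha_{k+1} & p_+(1-\alpha_{k+1})
\end{array}
\end{equation}
for $k\in\N$. We set $v_y(k)=0$ for $k<0$. The last row sums to one, so $\sum_yV_y^*V_y$ is the identity.

\begin{definition}
The system is non-resonant if there are no positive integers $k,j$ with $\xi k+\eta=j^2$. Equivalently, $\alpha_k>0$ for all $k\geq1$.
\end{definition}

\subsection{The quantum trajectory}

Let $\Omega$ be the set of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\cR$. Let $\Lambda_t(\omega)$ be the set of sequences having the same first $t$ terms as $\omega$, let $\cO_t$ be the $\sigma$-algebra generated by these cylinders, and let $\cO=\sigma(\bigcup_t\cO_t)$. Put $W_t=V_{\omega_t}\cdots V_{\omega_1}$, with $W_0$ the identity. For an initial state $\rho$, the law $\pp^\rho$ of the outcomes and the quantum trajectory are defined by
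\[
\pp^\rho(\Lambda_t(\omega))=\tr(W_t\rho W_t^*),\qquad \rho_t=\frac{W_t\rho W_t^*}{\tr(W_t\rho W_t^*)} .
\]
The measure $\pp^\rho$ exists by Kolmogorov's extension theorem, and $\rho_t$ is defined $\pp^\rho$-almost surely. We abbreviate $\pp^{e_n}$ to $\pp^n$. Under $\pp^\rho$, $(\rho_t)_t$ is a Markov chain with kernel
\[
\Pi(\rho,\cdot)=\sum_{y\in\cR}\tr(V_y\rho V_y^*)\;\delta_{V_y\rho V_y^*/\tr(V_y\rho V_y^*)},
\]
where the terms of weight zero are omitted. The Wasserstein distance between two probability measures on $\cJ_1$ is
\[
\cW_1(\nu,\nu')=\sup_{f\in\Lip_1}\Big|\int f\,\dd\nu-\int f\,\dd\nu'\Big|,
\]
$\Lip_1$ being the set of real functions on $\cJ_1$ that are $1$-Lipschitz for $\|\cdot\|_1$. For $\beta>0$ let
\[
\pi_k=(1-\e^{-\beta\eps})\,\e^{-\beta\eps k},\qquad
\rho_\inv=\sum_{k\in\N}\pi_k\,e_k,\qquad
\nu_\inv=\sum_{k\in\N}\pi_k\,\delta_{e_k}.
\]
The main theorem is the following.

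\begin{theorem}[{\cite[Theorem 2.4]{BBP25}}]\label{thm:main}
Let the system be non-resonant and $\beta>0$. Then $\nu_\inv$ is the only $\Pi$-invariant probability measure, and every probability measure $\nu$ on $\cJ_1$ satisfies
\[
\lim_{t\to\infty}\cW_1(\nu\Pi^t,\nu_\inv)=0 .
\]
In particular $\nu\Pi^t\to\nu_\inv$ weakly.
\end{theorem}

\subsection{Purification}

Define the following functions of the outcomes:
\begin{equation}\label{eq:ninfty}
s_t=\sum_{u=1}^t\delta(\omega_u),\qquad n_\infty=-\inf_{t\geq0}s_t,\qquad X_t=n_\infty+s_t .
\end{equation}
Here $s_0=0$, and we put $n_\infty=0$ on the event where the infimum is $-\infty$, which will be seen to be negligible. Thus $n_\infty$ is an $\cO$-measurable variable with values in $\N$, and it does not depend on the initial state.

\begin{theorem}[{\cite[Theorem 2.18]{BBP25}}, with $n_\infty$ made explicit]\label{thm:purification}
Let the system be non-resonant and $\beta>0$. For every $\rho\in\cJ_1$:
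\begin{enumerate}
\item $\pp^\rho(n_\infty=n)=\rho_{nn}$ for all $n\in\N$. In particular $\E^{\rho_\inv}[e_{n_\infty}]=\rho_\inv$.
\item $\pp^\rho$-almost surely, $W_t|n_\infty\ket$ is a non-zero multiple of the Fock vector $|X_t\ket$ for all $t$.
\item $\|\rho_t-e_{X_t}\|_1\to0$ as $t\to\infty$, $\pp^\rho$-almost surely and in $L^1(\pp^\rho)$.
\end{enumerate}
\end{theorem}

In the notation of \cite{BBP25}, point (2) says that the extinction time $\tau^{n_\infty}$ is infinite and that $X_t=N_t(n_\infty,\cdot)$.

\section{Purification of the trajectory}\label{sec:purification}

From now on the system is non-resonant and, except in Remark~\ref{rem:beta0}, $\beta>0$.

\subsection{The birth and death chain}

Let $P$ be the transition matrix on $\N$ given by
\[
P(k,k-1)=p_-\alpha_k,\qquad P(k,k+1)=p_+\alpha_{k+1},\qquad P(k,k)=1-p_-\alpha_k-p_+\alpha_{k+1}.
\]
It is irreducible by non-resonance, and aperiodic because $P(0,0)\geq p_->0$. The probability $\pi$ is invariant, since $\pi_kP(k,k+1)=\pi_{k+1}P(k+1,k)$.

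An irreducible aperiodic chain on a countable set which has an invariant probability visits every state almost surely, and its law converges pointwise to that probability, whatever the initial law \cite[Theorems 1.5.7, 1.7.7 and 1.8.3]{Nor97}. Pointwise convergence of probability vectors implies convergence in $\ell^1$ (Scheff\'e's lemma). Hence, for every initial law $\mu$ on $\N$,
\begin{equation}\label{eq:classical}
\text{the chain visits $0$ almost surely,}\qquad\text{and}\qquad \lim_{t\to\infty}\|\mu P^t-\pi\|_{\ell^1}=0 .
\end{equation}

\begin{lemma}\label{lem:fock}
Let $n\in\N$. Then $\pp^n$-almost surely $W_t|n\ket$ is a non-zero multiple of $|n+s_t\ket$ for all $t$, and under $\pp^n$ the process $(n+s_t)_t$ is a Markov chain with matrix $P$ started at $n$. Moreover
\[
\pp^n(n_\infty=n)=1 .
\]
\end{lemma}

\begin{proof}
Iterating \eqref{eq:shift} gives
\begin{equation}\label{eq:W}
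W_t|n\ket=w_t(n)\,|n+s_t\ket,\qquad w_t(n)=\prod_{u=1}^tv_{\omega_u}(n+s_{u-1}).
\end{equation}
Since $v_{-+}(0)=0$, we have $w_t(n)=0$ whenever $n+s_t<0$. Therefore $\pp^n(\Lambda_t(\omega))=|w_t(n)|^2$, and almost surely $w_t(n)\neq0$ and $n+s_t\geq0$ for all $t$. By the product formula, given $\cO_t$ the next outcome is $y$ with probability $|v_y(n+s_t)|^2$. By \eqref{eq:table}, $(n+s_t)_t$ is then a Markov chain with matrix $P$. It is non-negative and, by \eqref{eq:classical}, it visits $0$. So $\inf_ts_t=-n$ almost surely.
\end{proof}

\subsection{The diagonal of the trajectory}

\begin{lemma}\label{lem:posterior}
For every $\rho\in\cJ_1$,
\begin{equation}\label{eq:mixture}
\pp^\rho=\sum_{n\in\N}\rho_{nn}\,\pp^n ,
\end{equation}
and for all $n,t\in\N$, $\pp^\rho$-almost surely,
\begin{equation}\label{eq:posterior}
\bra n+s_t|\,\rho_t\,|n+s_t\ket=\pp^\rho(n_\infty=n\mid\cO_t).
\end{equation}
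\end{lemma}

\begin{proof}
The map $n\mapsto n+s_t$ is injective, so \eqref{eq:W} gives $W_t^*|n+s_t\ket=\overline{w_t(n)}\,|n\ket$, both sides being zero if $n+s_t<0$. It follows that $W_t^*W_t|n\ket=|w_t(n)|^2|n\ket$, whence
\[
\tr(W_t\rho W_t^*)=\sum_n\rho_{nn}|w_t(n)|^2,\qquad\text{and also}\qquad
\bra n+s_t|W_t\rho W_t^*|n+s_t\ket=\rho_{nn}|w_t(n)|^2 .
\]
The first identity is \eqref{eq:mixture} on cylinders, hence on $\cO$. Now $n_\infty=m$ holds $\pp^m$-almost surely for each $m$, by Lemma~\ref{lem:fock}. So \eqref{eq:mixture} and the second identity give
\[
\pp^\rho\big(\{n_\infty=n\}\cap\Lambda_t(\omega)\big)=\rho_{nn}\,\pp^n(\Lambda_t(\omega))=\bra n+s_t|W_t\rho W_t^*|n+s_t\ket .
\]
Dividing by $\pp^\rho(\Lambda_t(\omega))=\tr(W_t\rho W_t^*)$, when it is not zero, yields \eqref{eq:posterior}.
\end{proof}

\subsection{Purification}

We need a special case of the Fuchs--van de Graaf inequality \cite{FvdG99}: for a state $\rho$ and $k\in\N$,
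\begin{equation}\label{eq:fidelity}
\|\rho-e_k\|_1\leq2\sqrt{1-\bra k|\rho|k\ket}.
\end{equation}
Indeed, if $\rho=|\psi\ket\bra\psi|$, then $\rho-e_k$ is self-adjoint, of rank at most two and traceless, and its square has trace $2(1-|\bra k|\psi\ket|^2)$, so there is equality. The general case follows from the spectral decomposition of $\rho$, the left-hand side being convex in $\rho$ and the right-hand side concave.

\begin{proof}[Proof of Theorem~\ref{thm:purification}]
Points (1) and (2) hold for $\rho=e_n$ by Lemma~\ref{lem:fock}, hence for every $\rho$ by \eqref{eq:mixture}.

L\'evy's zero-one law \cite[Section 14.2]{Wil91} states that $\pp^\rho(A\mid\cO_t)\to\mathbf 1_A$ almost surely for every $A\in\cO$. Apply it to the countably many events $\{n_\infty=n\}$. By \eqref{eq:posterior}, almost surely
\[
\lim_{t\to\infty}\bra n+s_t|\,\rho_t\,|n+s_t\ket=\mathbf 1_{\{n_\infty=n\}}\qquad\text{for all }n\in\N .
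\]
Choosing $n=n_\infty$ we get $\bra X_t|\rho_t|X_t\ket\to1$, and \eqref{eq:fidelity} gives $\|\rho_t-e_{X_t}\|_1\to0$ almost surely. This norm is at most $2$, so the convergence also holds in $L^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:invariant}

By \eqref{eq:shift} and \eqref{eq:table}, $\Pi(e_k,\cdot)=\sum_\ell P(k,\ell)\,\delta_{e_\ell}$. Since $\pi P=\pi$, the measure $\nu_\inv$ is invariant.

Fix $\rho\in\cJ_1$ and let $\mu_\rho=(\rho_{nn})_{n\in\N}$. By Lemma~\ref{lem:fock} and \eqref{eq:mixture}, under $\pp^\rho$ the process $(X_t)_t$ is a Markov chain with matrix $P$ and initial law $\mu_\rho$. Let $f\in\Lip_1$. Subtracting a constant we may assume $f(e_0)=0$, so that $|f|\leq2$. Inserting $\E^\rho[f(e_{X_t})]=\sum_k(\mu_\rho P^t)(k)f(e_k)$, we obtain
\begin{equation}\label{eq:D}
\Big|\E^\rho[f(\rho_t)]-\int f\,\dd\nu_\inv\Big|\leq
\E^\rho\big[\|\rho_t-e_{X_t}\|_1\big]+2\,\|\mu_\rho P^t-\pi\|_{\ell^1}=:D_t(\rho).
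\end{equation}
The bound does not depend on $f$, it is at most $6$, and it tends to $0$ by Theorem~\ref{thm:purification} and \eqref{eq:classical}. It is a Borel function of $\rho$: its second term is continuous, and its first term is the countable sum, over $n$ and $(\omega_1,\dots,\omega_t)$, of $\rho_{nn}|w_t(n)|^2\|\rho_t-e_{n+s_t}\|_1$.

Since $\int f\,\dd(\nu\Pi^t)=\int\E^\rho[f(\rho_t)]\,\dd\nu(\rho)$, integrating \eqref{eq:D} and using dominated convergence gives
\[
\cW_1(\nu\Pi^t,\nu_\inv)\leq\int D_t\,\dd\nu\xrightarrow[t\to\infty]{}0 .
\]
On a metric space, bounded Lipschitz functions determine both Borel probability measures and their weak convergence. Hence $\nu\Pi^t\to\nu_\inv$ weakly. If $\nu$ is invariant, then $\cW_1(\nu,\nu_\inv)=0$, so $\nu=\nu_\inv$. \qed

\section{Further consequences}\label{sec:further}

\subsection{The averaged dynamics}

Let $\cL(\rho)=\sum_yV_y\rho V_y^*$. The mixing theorem for $\cL$ was not used above, and we now recover it.

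\begin{corollary}[{\cite{Bru14}}]
For every $\rho\in\cJ_1$, $\|\cL^t(\rho)-\rho_\inv\|_1\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
We have $\cL^t(\rho)=\E^\rho[\rho_t]$. If $A$ is self-adjoint and $\|A\|\leq1$, the function $\varrho\mapsto\tr(A\varrho)$ belongs to $\Lip_1$ and its integral against $\nu_\inv$ is $\tr(A\rho_\inv)$. Taking the supremum over $A$ gives $\|\cL^t(\rho)-\rho_\inv\|_1\leq\cW_1(\delta_\rho\Pi^t,\nu_\inv)$, which tends to $0$.
\end{proof}

\subsection{A bound at finite time}

The variable $X_t$ depends on the whole sequence of outcomes. An observer who stops at time $t$ can use instead $Y_t=s_t-\min_{u\leq t}s_u$. Let $h_t(\rho)$ be the probability that the chain with matrix $P$ and initial law $\mu_\rho$ avoids $0$ at all times $0,\dots,t$.

\begin{proposition}\label{prop:finite}
For all $\rho\in\cJ_1$ and $t\in\N$,
\[
\E^\rho\big[\bra Y_t|\rho_t|Y_t\ket\big]=1-h_t(\rho),\qquad
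D_t(\rho)\leq4\sqrt{h_t(\rho)}+2\,\|\mu_\rho P^t-\pi\|_{\ell^1}.
\]
\end{proposition}

\begin{proof}
Let $m_t=-\min_{u\leq t}s_u$. Then $X_t-Y_t=n_\infty-m_t=\min_{u\leq t}X_u$, and this is non-zero with probability $h_t(\rho)$. As $m_t$ is $\cO_t$-measurable, \eqref{eq:posterior} gives $\bra Y_t|\rho_t|Y_t\ket=\pp^\rho(n_\infty=m_t\mid\cO_t)$, and the identity follows by taking expectations. By \eqref{eq:fidelity} and Jensen's inequality, $\E^\rho\|\rho_t-e_{Y_t}\|_1\leq2\sqrt{h_t(\rho)}$. Finally $\E^\rho\|e_{Y_t}-e_{X_t}\|_1=2h_t(\rho)\leq2\sqrt{h_t(\rho)}$.
\end{proof}

By \eqref{eq:classical} this bound tends to $0$. It can replace Theorem~\ref{thm:purification} in Section~\ref{sec:invariant}, so L\'evy's law is needed only for the almost sure statement, and Theorem~\ref{thm:main} can be proved with no martingale at all. The bound is not uniform in $\rho$, in agreement with the arbitrarily slow mixing found in \cite{Bru14}.

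\begin{remark}\label{rem:beta0}
Section~\ref{sec:purification} uses $\beta>0$ only to ensure that the chain visits $0$. A birth and death chain does so almost surely as soon as $\sum_{k\geq1}\prod_{j=1}^kP(j,j-1)/P(j,j+1)=\infty$; see \cite[Example 1.3.4]{Nor97}, applied to the chain observed at its jumps. For $\beta=0$ the general term of this series is $\alpha_1/\alpha_{k+1}\geq\alpha_1>0$. Apart from the sentence about $\rho_\inv$, Theorem~\ref{thm:purification} therefore also holds at infinite temperature.
\end{remark}

\begin{thebibliography}{BAGG26}

\bibitem[BAGG26]{BAGG26} M. Bompais, N. H. Amini, J. P. Garrahan, M. Gu\c{t}\u{a}, \emph{The rate of purification of quantum trajectories}, arXiv:2601.14023 (2026).

\bibitem[BB11]{BB11} M. Bauer, D. Bernard, \emph{Convergence of repeated quantum nondemolition measurements and wave-function collapse}, Phys. Rev. A \textbf{84} (2011), 044103.

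\bibitem[BBB13]{BBB13} M. Bauer, T. Benoist, D. Bernard, \emph{Repeated quantum non-demolition measurements: convergence and continuous time limit}, Ann. Henri Poincar\'e \textbf{14} (2013), 639--679.

\bibitem[BBP25]{BBP25} T. Benoist, L. Bruneau, C. Pellegrini, \emph{Quantum trajectory of the one-atom maser}, Probab. Math. Phys. \textbf{6} (2025), 1073--1110; arXiv:2403.20094.

\bibitem[BFPP19]{BFPP19} T. Benoist, M. Fraas, Y. Pautrat, C. Pellegrini, \emph{Invariant measure for quantum trajectories}, Probab. Theory Related Fields \textbf{174} (2019), 307--334.

\bibitem[BP09]{BP09} L. Bruneau, C.-A. Pillet, \emph{Thermal relaxation of a QED cavity}, J. Stat. Phys. \textbf{134} (2009), 1071--1095.

\bibitem[Bru14]{Bru14} L. Bruneau, \emph{Mixing properties of the one-atom maser}, J. Stat. Phys. \textbf{155} (2014), 888--908.

\bibitem[Doo49]{Doo49} J. L. Doob, \emph{Application of the theory of martingales}, in Le calcul des probabilit\'es et ses applications, Colloques Internationaux du CNRS \textbf{13}, Paris, 1949, 23--27.

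\bibitem[FvdG99]{FvdG99} C. A. Fuchs, J. van de Graaf, \emph{Cryptographic distinguishability measures for quantum-mechanical states}, IEEE Trans. Inform. Theory \textbf{45} (1999), 1216--1227.

\bibitem[GV26]{GV26} F. Girotti, A. Vitale, \emph{Purification of quantum trajectories in infinite dimensions}, Stochastic Process. Appl. (2026); arXiv:2509.13377.

\bibitem[HR06]{HR06} S. Haroche, J.-M. Raimond, \emph{Exploring the Quantum: Atoms, Cavities, and Photons}, Oxford University Press, 2006.

\bibitem[JBP02]{JBP02} J. Jeffers, S. M. Barnett, D. T. Pegg, \emph{Retrodiction as a tool for micromaser field measurements}, arXiv:quant-ph/0207086 (2002).

\bibitem[MK06]{MK06} H. Maassen, B. K\"ummerer, \emph{Purification of quantum trajectories}, in Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 252--261.

\bibitem[Nor97]{Nor97} J. R. Norris, \emph{Markov Chains}, Cambridge University Press, 1997.

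\bibitem[Wil91]{Wil91} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
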